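\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{$D$-meson diffusion in a hadronic gas of overlapping resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the diffusion coefficient $D_x$ of charm in hadronic matter at finite temperature and baryochemical potential, including the whole tower of charmed mesons and baryons. Excited hadrons are modelled as free strings of tension $\sigma$ that break, join and reconnect. The elastic friction $\eta$ of earlier calculations is kept as an input. We solve this model exactly for any spectrum, widths and heavy mass. The solution obeys $T/\sigma\le D_x\le T/\eta$ and shows that treating hadrons as rigid particles overestimates the drag. For a Hagedorn spectrum it reduces to one first-order equation. From it we prove that the friction grows with $T$ and, in the heavy-quark limit, with $\mu_B$, that it saturates at the string tension, and that $2\pi TD_x$ passes through a minimum before tending to $3$ at the Hagedorn temperature.
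\end{abstract}

\section{Introduction}

A charm quark created in a heavy-ion collision survives the whole evolution of the fireball and performs a Brownian motion in it. After hadronization it travels inside a $D$ meson or one of the many heavier charmed hadrons. Its coupling to the medium is measured by the {\it spatial diffusion coefficient} $D_x$, or equivalently by the {\it friction} $T/D_x$.

The first hadronic calculations used chiral perturbation theory~\cite{Laine}, resonant amplitudes~\cite{He} and unitarized effective theory~\cite{Abreu}. Torres-Rincon {\it et al.}~\cite{Source,Tolos} extended the last approach to finite baryochemical potential $\mu_B$, for $T\lesssim140$~MeV. They found that baryons speed up the relaxation of $D$ mesons. By comparing with results for the quark-gluon plasma, they also suggested that $2\pi TD_x$ has a minimum at the transition. Later work has added heavy baryons~\cite{Baryons}, off-shell and thermal corrections to the amplitudes~\cite{Offshell} and denser matter~\cite{Dense}; see Ref.~\cite{Review} for a review.

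These calculations follow a few low-lying charmed states and treat each as a rigid particle, so that the drag grows in proportion to the collision rate. Both simplifications deteriorate as the gas is heated. The charmed spectrum grows exponentially, like that of an open string~\cite{MMR}. Moreover, once the resonances overlap, a hadron interacts again before the previous kick has reached its heavy quark.

Here we remove both simplifications within a string model of the resonances, which we solve exactly. The static-limit result of Ref.~\cite{Source} is its one-state case. The $\mu_B$ dependence found there numerically, and the existence of a minimum, become provable properties of the model. We also obtain a lower bound on $D_x$ that does not depend on the spectrum, the cross sections or the density.

Several ingredients are known. An infinite string damps its endpoint with a friction equal to its impedance~\cite{Lamb}. In holography, a friction set by the tension was found for an infinitely long confining string~\cite{Kiritsis}, and one set by the spatial string tension for the plasma~\cite{Andreev}. Those strings neither end on a light quark nor break. The kinetics of the {\it lengths} of interacting strings was developed in Refs.~\cite{Lowe,Lee,Frey} and, for polymers, in Refs.~\cite{Aizenman,Cates}. What we add is the solution for momentum transport along such finite, reacting strings.

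Section~\ref{sec:fp} defines the model and solves it for a general spectrum. Section~\ref{sec:int} specifies the string interactions and sums the infinite tower. Section~\ref{sec:result} derives the dependence on $T$ and $\mu_B$ and discusses the limitations.

\section{Transport equation and transport coefficients\label{sec:fp}}

Let $a$ label the hadrons containing one charm quark, and let $P_a(T,\mu_B)$ be their equilibrium probabilities. We write the masses as $m_a=M+\sigma\ell_a$, with $M$ the mass of the lightest state. Sums over $a$ may include integrals. In this section the lengths $\ell_a$ and the widths are bounded, but otherwise arbitrary. The model consists of two assumptions.

First, hadron $a$ is a nonrelativistic mass $M$ attached to a free string $X(t,s)$, $0\le s\le\ell_a$. We follow one Cartesian component and set $u=\pa_tX$, $w=\pa_sX$ and $v=u(t,0)$. Then
\be\label{eq:eom}
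\pa_tu=\pa_sw\ ,\quad \pa_tw=\pa_su\ ,\quad M\dot v=\sigma w(t,0)\ ,\quad
\sigma w(t,\ell_a)=-\eta_au(t,\ell_a)+\xi(t)\ ,
\ee
with $\langle\xi(t)\xi(t')\rangle=2T\eta_a\delta(t-t')$. The friction $\eta_a$ acts on the light end. It represents the collisions that are not counted as transitions below. For a single state with $\ell_a=0$, Eq.~(\ref{eq:eom}) is the Langevin form of the static Fokker-Planck equation of Ref.~\cite{Source}, with $\eta=m_DF$ and $F$ the drag coefficient. We assume $0<\eta_{\min}\le\eta_a<\sigma$. For comparison, $F\simeq0.1$~fm$^{-1}$~\cite{He} gives $\eta\simeq0.19$~GeV/fm, while $\sigma\simeq1$~GeV/fm. We define
\be
\eps_a=\eta_a/\sigma\ ,\qquad \rho_a=\frac{1-\eps_a}{1+\eps_a}\ .
\ee

Second, {\it transitions} $a\to b$ cut the string at a point $s\le\min(\ell_a,\ell_b)$. The part $[0,s]$ is kept, and the rest is replaced by a thermal piece of length $\ell_b-s$. The rates $\omega_{ab}(ds)$ do not depend on $u$ or $w$, and they satisfy detailed balance, $P_a\omega_{ab}(ds)=P_b\omega_{ba}(ds)$. A decay has $s=\ell_b$, and the formation of a resonance has $s=\ell_a$. The total width is $\Gamma_a=\sum_b\omega_{ab}([0,\infty))$.

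In equilibrium $a$ has distribution $P_a$, and $v,u,w$ are independent Gaussian variables with the Gibbs weight of the energy $\frac12Mv^2+\frac\sigma2\int(u^2+w^2)ds$. The diffusion coefficient and the {\it relaxation time} are
\be\label{eq:GK}
D_x=\lim_{z\to0}C(z)\ ,\qquad C(z)=\int_0^\infty dt\,e^{-zt}\langle v(t)v(0)\rangle\ ,\qquad \tau_R=\frac{MD_x}{T}\ .
\ee
They refer to the heavy quark, whichever hadron carries it.

\medskip\noindent{\it Transport equation.}
Define $U_a$ by $P_aU_a(t,s)=\langle u(t,s)\,v(0)\,\delta_{a(t),a}\rangle$, and define $W_a$ and $V_a$ from $w$ and $v$ in the same way. Initially $V_a=T/M$, and $U_a=W_a=0$ for $s>0$. The noise and the newly attached pieces are uncorrelated with $v(0)$. A point $s$ therefore keeps its correlation in a transition only if the cut lies beyond it. Using detailed balance in the gain term, we find the closed system
\begin{gather}
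\pa_tU=\pa_sW-R(s)U\ ,\qquad \pa_tW=\pa_sU-R(s)W\ ,\label{eq:UW}\\
M(\pa_t+R_0)V=\sigma W(0)\ ,\qquad U(0)=V\ ,\qquad W_a(\ell_a)=-\eps_aU_a(\ell_a)\ ,\label{eq:bc}
\end{gather}
where
\be\label{eq:R}
[R(s)h]_a=\Gamma_ah_a-\sum_b\omega_{ab}\big((s,\infty)\big)\,h_b\ .
\ee
The operator $R_0$ is given by the same expression with all cuts included. Thus $R_0\one=0$, where $\one$ is the vector with all entries equal to one.

By detailed balance, $R(s)$ is symmetric for the product $(f,h)_s=\sum_{\ell_a\ge s}P_af_ah_a$. It is also non-negative, because
\be
(h,Rh)_s=\frac12\sum_{a,b}P_a\,\omega_{ab}\big((s,\infty)\big)(h_a-h_b)^2+\sum_{\ell_a\ge s}\sum_bP_a\,\omega_{ab}([0,s])\,h_a^2\ .
\ee
The same holds for $R_0$. We omit the subscript of the product at $s=0$. For any two profiles $f_a(s)$ and $h_a(s)$, integration along each string gives
\be\label{eq:parts}
(f(0),h(0))=\sum_aP_af_a(\ell_a)h_a(\ell_a)-\int_0^\infty ds\,\big[(f',h)_s+(f,h')_s\big]\ .
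\ee

\medskip\noindent{\it Exact solution.}
From now on $U,W,V$ denote Laplace transforms. The outgoing wave $O=U-W$ and the incoming wave $I=U+W$ obey
\be
O'=-(z+R)O\ ,\qquad I'=(z+R)I\ ,\qquad I_a(\ell_a)=\rho_aO_a(\ell_a)\ .
\ee
Let $O^h$ solve the first equation with $O^h(0)=h$, and define the operator $A$ by $(Ah)_a=O^h_a(\ell_a)$. For a discrete spectrum with only decays and formation, $R(s)$ is piecewise constant and $A$ is built from a finite product of matrix exponentials.

Take $z\ge0$. Applying Eq.~(\ref{eq:parts}) to the pair $O^h,O^h$ shows that $(Ah,Ah)\le(h,h)$. For the pair $O^h,I$ the integral vanishes, so $(h,I(0))=(Ah,\rho AO(0))$ for every $h$. Hence $I(0)=KO(0)$ and $W(0)=-YV$, where
\be\label{eq:K}
K=A^{\mathsf T}\rho A\ ,\qquad 0\le K\le\rho_{\max}\ ,\qquad Y=\frac{1-K}{1+K}\ ,
\ee
and the transpose refers to our product. The equation for the heavy end becomes $[M(z+R_0)+\sigma Y]V=T\one$, and $C(z)=(\one,V)$.

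Equation~(\ref{eq:K}) implies $\eta_{\min}\le\sigma Y\le\sigma$, so all the inverses exist at $z=0$. Since $A$ is entire in $z$, the function $C(z)$ is analytic near the origin. The mean square displacement therefore grows as $2D_xt$, with
\be\label{eq:main}
\boxed{\ D_x=T\left(\one,\Big[MR_0+\sigma\,\frac{1-K}{1+K}\Big]^{-1}\one\right)\ }
\ee
and $K$ evaluated at $z=0$. No expansion in the widths or in $1/M$ has been made.

Inversion reverses inequalities between positive operators. Using $\eta_{\min}\le\sigma Y\le\sigma$ and $R_0\one=0$ we obtain
\be\label{eq:bound}
\frac T\sigma\le D_x\le\frac T{\eta_{\min}}\ ,\qquad \tau_R\ge\frac M\sigma\ .
\ee
If all the $\eta_a$ are equal, the upper bound is the formula $D_x=T/(m_DF)$ of Ref.~\cite{Source}. The lower bound holds however large the transition rates are.

\medskip\noindent{\it Comparison with rigid hadrons.}
In ordinary kinetic theory each hadron has a single velocity. In a transition it keeps, on average, the fraction $(M+\sigma s)/m_a$ of its momentum. The correlator then obeys
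\be
m_a\dot V_a=-(\eta_a+m_a\Gamma_a)V_a+\sum_b\int\omega_{ab}(ds)(M+\sigma s)V_b\equiv-[(MR_0+Q)V]_a\ ,
\ee
with initial value $T/m_a$. This gives
\be
D_{\rm kin}=T\big(\one,[MR_0+Q]^{-1}\one\big)\ ,\qquad
(h,Qh)=\sum_aP_a\eta_ah_a^2+\sigma\int_0^\infty ds\,(h,Rh)_s\ .
\ee
We claim that
\be\label{eq:kin}
D_x\ge D_{\rm kin}\ .
\ee
To prove it, let $\Psi=(U,W)$ solve the string equations at $z=0$ with an arbitrary $U(0)=V$. Consider the non-negative symmetric form
\be
B(\tilde\Psi,\Psi)=\sum_aP_a\eps_a\tilde U_a(\ell_a)U_a(\ell_a)+\int_0^\infty ds\,\big[(\tilde U,RU)_s+(\tilde W,RW)_s\big]\ .
\ee
For any trial pair with $\tilde U(0)=V$ and $\tilde U'=R\tilde W$, Eq.~(\ref{eq:parts}) gives $(V,YV)=B(\tilde\Psi,\Psi)$. In particular $(V,YV)=B(\Psi,\Psi)$. The Cauchy-Schwarz inequality then yields $(V,YV)\le B(\tilde\Psi,\tilde\Psi)$. The choice $\tilde\Psi=(V,0)$ gives $\sigma Y\le Q$, which proves Eq.~(\ref{eq:kin}).

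As an example, take one state of length $\ell$ whose tail is renewed at a rate $\nu$ per unit length. Then $R=\nu s$ and $T/D_x=\sigma\tanh(\nu\ell^2/2+{\rm artanh}\,\eps)$. The rigid result, $\eta+\sigma\nu\ell^2/2$, is the first term of its expansion and has no upper limit.

The lower bounds survive if scattering between the two waves relaxes the stress while conserving momentum. In that case $U'=(R+\chi)W$, with a damping rate $\chi\ge0$. Equation~(\ref{eq:parts}) still makes $Y$ symmetric and gives $(V,YV)=B(\tilde\Psi,\Psi)\ge B(\Psi,\Psi)$. Taking the undamped solution as the trial pair shows that $Y$ can only decrease, so $D_x$ can only increase.

\section{Interaction and effective string theory\label{sec:int}}

We now include the whole tower. A state is a pair $(\ell,e)$, where the light end is an antiquark ($e=q$, mesons) or a diquark ($e=d$, baryons). We use the long-string density of states~\cite{Lee}, proportional to $e^{\sigma\ell/T_H}d\ell$, for all $\ell$. Below the {\it Hagedorn temperature} $T_H$ this gives
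\be\label{eq:P}
P(\ell,e)=\phi_e\,\lambda e^{-\lambda\ell}\ ,\qquad
\lambda=\sigma\Big(\frac1T-\frac1{T_H}\Big)\ ,\qquad
\phi_q=1-\phi_d=\frac1{1+c\,e^{\mu_B/T}}\ ,
\ee
where the constant $c$ is the relative weight of a diquark end.

A string breaks by $q\bar q$ creation at a constant rate $\gamma$ per unit length~\cite{Dai}; we neglect the creation of diquark pairs. The rate of the inverse process follows from detailed balance. A string can also exchange its tail with a light hadron of the bath, at a rate $\nu$ per unit length~\cite{Lee,Frey}. The three rates are
\be\label{eq:rates}
\begin{array}{lll}
\text{breaking:}&(\ell,e)\to(s,q)\ ,&\gamma\,ds\ ,\\[2pt]
\text{joining:}&(\ell,q)\to(\ell+l,e')\ ,&(\gamma/\phi_q)\,\phi_{e'}e^{-\lambda l}dl\ ,\\[2pt]
\text{reconnection:}\quad&(\ell,e)\to(s+l,e')\ ,\quad&\nu\,ds\,\phi_{e'}\lambda e^{-\lambda l}dl\ ,
\end{array}
\ee
with $0<s<\ell$. They include the conversion of charmed mesons into charmed baryons and back. The rate $\nu$ is proportional to the length of string per unit volume in the bath. Each light string has two ends and a weight $e^{-\lambda l}$, so
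\be\label{eq:nu}
\nu=\nu_0\,(1+c\,e^{\mu_B/T})(1+c\,e^{-\mu_B/T})/\lambda^2\ .
\ee
With $G=\gamma+\nu$, the total width is
\be
r_e(\ell)=G\ell+j_e\ ,\qquad j_q=\frac{\gamma}{\lambda\phi_q}\ ,\qquad j_d=0\ .
\ee
We take the same friction $\eta(T,\mu_B)=\sigma\eps$ for all states.

To apply Sec.~\ref{sec:fp} we merge all states with $\ell\ge L$ into one state of length $L$, and let $L\to\infty$ at the end. The merged rates satisfy detailed balance. The merging amounts to using the rates~(\ref{eq:rates}) on functions that are constant for $\ell\ge L$.

\medskip\noindent{\it Diagonalization.}
For such a function $h$, define its mean over longer states and its deviation from that mean,
\be
\bar h(\ell)=\int_\ell^\infty dl\,\lambda e^{-\lambda(l-\ell)}\sum_e\phi_eh(l,e)\ ,\qquad
\hat h(\ell,e)=h(\ell,e)-\bar h(\ell)\ .
\ee
The mean is the only bounded solution of
\be\label{eq:mean}
\bar h'=-\lambda\sum_e\phi_e\,(h-\bar h)\ .
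\ee
Inserting the rates into Eq.~(\ref{eq:R}) gives, for $\ell>s$,
\be
R(s)h=r_e\hat h+N\ ,\qquad N(\ell)=G\ell\,\bar h(\ell)-\int_s^\ell dl\,\big[\gamma h(l,q)+\nu\bar h(l)\big]\ .
\ee
Differentiating $N$ we find
\be
N'=-\gamma\hat h(\ell,q)-\lambda G\ell\sum_e\phi_e\hat h=-\lambda\sum_e\phi_er_e\hat h=-\lambda\sum_e\phi_e(Rh-N)\ .
\ee
As $N$ is bounded, Eq.~(\ref{eq:mean}) identifies it with the mean of $Rh$. Therefore
\be\label{eq:diag}
\widehat{R(s)h}=r_e(\ell)\,\hat h\ ,\qquad \overline{R(s)h}\,\Big|_{\ell=s}=Gs\,\bar h(s)\ .
\ee
The same change of variables thus diagonalizes $R(s)$ at every point of the string.

\medskip\noindent{\it Reduction to one equation.}
Set $z=0$. At fixed $(\ell,e)$, Eqs.~(\ref{eq:UW}), (\ref{eq:bc}) and (\ref{eq:diag}) give $\pa_s\hat U=r_e\hat W$ and $\pa_s\hat W=r_e\hat U$, with $Mr_e\hat U=\sigma\hat W$ at $s=0$. These equations have constant coefficients. At the light end $s=\ell$ they imply $\hat U=Z_e(\ell)\hat W$, where
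\be\label{eq:Z}
Z_e(\ell)=\frac{\sigma+Mr_e\tanh(r_e\ell)}{Mr_e+\sigma\tanh(r_e\ell)}\ ,\qquad r_e=r_e(\ell)\ .
\ee

Let ${\cal U}(s)$ and ${\cal W}(s)$ be the means of $U(s)$ and $W(s)$ evaluated at $\ell=s$. By Eqs.~(\ref{eq:mean}) and (\ref{eq:diag}),
\be\label{eq:lin}
{\cal U}'=Gs\,{\cal W}-\lambda\sum_e\phi_e\hat U\ ,\qquad
{\cal W}'=Gs\,{\cal U}-\lambda\sum_e\phi_e\hat W\ ,
\ee
with the deviations also taken at $\ell=s$. There the boundary condition $W=-\eps U$ fixes
\be
\hat W=-\frac{{\cal W}+\eps\,{\cal U}}{1+\eps Z_e}\ ,\qquad \hat U=Z_e\hat W\ .
\ee
The mean of the equation for the heavy end is $-\sigma{\cal W}(0)=T$, and $D_x={\cal U}(0)$. In terms of $y=-{\cal W}/{\cal U}$ we arrive at
\be\label{eq:ric}
\boxed{\ D_x=\frac{T}{\sigma\,y(0)}\ ,\qquad
y'=-Gs\,(1-y^2)+\lambda\,(y-\eps)\sum_e\phi_e\,\frac{1+Z_e(s)\,y}{1+Z_e(s)\,\eps}\ }
\ee
The merged state imposes $y(L)=\eps$. It will be useful to write the last sum as
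\be
1+(y-\eps)\,\Theta\ ,\qquad \Theta=\sum_e\frac{\phi_eZ_e}{1+\eps Z_e}\ .
\ee

Call $f(s,y)$ the right-hand side of the equation for $y'$. It satisfies $f(s,\eps)\le0<f(s,1)$, so the solution integrated backwards from $L$ stays in the strip $\eps\le y\le1$. In particular, ${\cal U}$ never vanishes. In the strip $\pa_yf\ge\lambda$, so two solutions that remain in it up to $L$ differ at $s$ by at most $e^{-\lambda(L-s)}$. The limit $L\to\infty$ therefore exists. It selects the {\it unique solution of Eq.~(\ref{eq:ric}) with $\eps\le y\le1$ for all $s\ge0$}.

\section{Results and Conclusions\label{sec:result}}

The behaviour of the solution is governed by the {\it overlap parameter}
\be
g=G/\lambda^2\ ,
\ee
which is a typical width, $G/\lambda$, multiplied by the time $1/\lambda$ that a wave needs to cross a hadron.

We use a comparison rule. Let $y_1$ and $y_2$ be the solutions for two sets of parameters with $\eps_1\le\eps_2$. If $f_2\le f_1$ along $y_2$, then $y_2\ge y_1$. Indeed, the difference $\Delta=y_2-y_1$ obeys $\Delta'\le f_1(s,y_2)-f_1(s,y_1)=\alpha(s)\Delta$, where $\alpha$ is bounded below by a positive constant. A negative $\Delta$ would then grow without bound.

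\medskip\noindent{\it Dependence on temperature and baryochemical potential.}
The friction $T/D_x=\sigma y(0)$ is a non-decreasing function of $\eta$, $M$, $\nu$ and $1/\lambda$, each varied with the other parameters fixed. For $M\to\infty$ it is also non-decreasing in the baryon fraction $\phi_d$.

The first two cases follow at once. The function $f$ decreases with $\eps$ and increases with $Z_e$, while $Z_e$ decreases with $M$.

For $\nu$ and $\lambda$ we change variable to $\theta=\sqrt G\,s$, so that
\be\label{eq:theta}
\frac{dy}{d\theta}=-\theta(1-y^2)+\frac{(y-\eps)+\Theta\,(y-\eps)^2}{\sqrt g}\ ,\qquad
r_e=\sqrt G\,\theta+j_e\ ,\qquad r_es=\theta^2+\frac{j_e\theta}{\sqrt G}\ .
\ee
Let $\Lambda>1$, and replace either $G$ by $\Lambda^2G$ or $\lambda$ by $\lambda/\Lambda$. At fixed $\theta$, the ratio $\beta=\sigma/(Mr_e)$ does not increase. The product $r_es$ changes by a factor between $1/\Lambda$ and $\Lambda$, and by concavity so does $\tanh(r_es)$. Now $Z_e=[\beta+\tanh(r_es)]/[1+\beta\tanh(r_es)]$ is increasing in $\beta$, so it grows at most by the factor $\Lambda$. The same is then true of $\Theta$. Since $\sqrt g$ grows exactly by $\Lambda$, the right-hand side of the equation for $dy/d\theta$ does not increase, and the comparison rule applies.

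For $M\to\infty$ we have $Z_e=\tanh(r_es)$. With $\psi(r)=\tanh(rs)/[1+\eps\tanh(rs)]$,
\be
\Theta=\psi(Gs)+\frac\gamma\lambda\;\frac{\psi(Gs+j_q)-\psi(Gs)}{j_q}\ .
\ee
The function $\psi$ is concave, and $j_q$ increases with $\phi_d$. Thus $\Theta$ decreases with $\phi_d$, which proves the last case.

Combining these statements with Eqs.~(\ref{eq:P}) and (\ref{eq:nu}) gives two conclusions, valid whenever the input $\eta$ does not decrease along the path considered. At fixed $\mu_B/T$, heating the gas can only shorten $\tau_R$, for any heavy mass. At fixed $T$ and in the heavy-quark limit, raising $\mu_B\ge0$ can only lower $D_x$. The second conclusion extends the finding of Ref.~\cite{Source} to the full spectrum, with meson-baryon conversion included. It holds even if $\eta$ has no baryonic contribution.

\medskip\noindent{\it Closed-form bounds.}
For $M\to\infty$ we have $Z_e\le1$, so replacing $Z_e$ by $1$ gives a lower bound on $y$. After this replacement $k=(1-y)/(1+y)$ obeys the linear equation $k'=(2Gs+\lambda)k-\lambda\rho$. In the other direction, $y'\ge-Gs+\lambda(y-\eps)$ for any $M$. Integrating both relations from $0$ to $\infty$, we obtain
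\be\label{eq:bracket}
\frac{1-\rho J(g)}{1+\rho J(g)}\le\frac{T}{\sigma D_x}\le\min(\eps+g,\,1)\ ,\qquad
J(g)=\int_0^\infty dt\,e^{-t-gt^2}\ .
\ee
The left inequality requires the heavy-quark limit. Both sides tend to $\eps$ for $g\to0$ and to $1$ for $g\to\infty$. From $J\le1-2g+12g^2$ it also follows that
\be\label{eq:small}
(1-\eps^2)(g-6g^2)\le y(0)-\eps\le g\ .
\ee

\medskip\noindent{\it Saturation and minimum.}
For any $M$, the sum in Eq.~(\ref{eq:ric}) is at most $1/\eps$. Hence $(1-y)'\ge Gs(1-y)-\lambda(1-\eps)/\eps$. Multiplying by $e^{-Gs^2/2}$ and integrating gives
\be\label{eq:sat}
0\le1-y(0)\le\frac{1-\eps}{\eps}\sqrt{\frac{\pi}{2g}}\ .
\ee
Suppose that $\nu_0>0$ and that $\eta$ is continuous and positive up to $T_H$. Then $g\ge\nu_0/\lambda^4$, so $1-y(0)=O\big((T_H-T)^2\big)$. With the Nambu-Goto relation $T_H^2=3\sigma/2\pi$~\cite{Pisarski},
\be\label{eq:three}
2\pi TD_x=3\,\frac{T^2}{T_H^2}\Big[1+O\big((T_H-T)^2\big)\Big]\ .
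\ee
The limiting value $3$ is independent of $M$, $\mu_B$, $\eta$ and the string couplings. In particular, the lower bound in Eq.~(\ref{eq:bound}) is sharp.

Equation~(\ref{eq:three}) has positive slope at $T_H$, so the limit is approached from below. On the other hand, Eq.~(\ref{eq:bracket}) gives $2\pi TD_x\ge3$ at any temperature $T_1$ where the gas is dilute enough that $\eps+g\le T_1^2/T_H^2$. The function $D_x$ is continuous in $T$, being a locally uniform limit of the solutions at finite $L$. Therefore, {\it at every $\mu_B$ for which such a $T_1$ exists, $2\pi TD_x$ has a minimum, smaller than $3$, strictly between $T_1$ and $T_H$}. The minimum arises within a single description of the medium, because the friction stops growing while the factor $T^2$ does not.

The saturation value does not rely on the linear boundary condition in Eq.~(\ref{eq:eom}). A classical Nambu-Goto string is $X^\mu=(X_{\rm in}^\mu+X_{\rm out}^\mu)/2$, the average of two null curves. It gives its endpoint the momentum $\sigma(d\mathbf X_{\rm in}-d\mathbf X_{\rm out})/2=\sigma(d\mathbf X_{\rm in}-d\mathbf X)$. If the incoming wave is supplied by an isotropic bath, $\mathbf X_{\rm in}$ has no drift. The time-averaged force is then $-\sigma\mathbf v$ at any constant velocity $\mathbf v$.

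\medskip\noindent{\it Size of the effects.}
The value $T_H=323(3)$~MeV describes both light and charmed hadrons in Ref.~\cite{MMR}, and corresponds to $\sigma\simeq0.22$~GeV$^2$. Equation~(\ref{eq:bound}) then gives $\tau_R\ge1.7$~fm for charm, and $2\pi TD_x\ge0.7$ at $T=156$~MeV.

As an illustration, take $T=140$~MeV, $\nu=0$ and a ratio of width to excitation energy $\gamma/\sigma=0.1$. Then $g\simeq0.028$. In the heavy-quark limit and for $\eps\le0.17$, Eq.~(\ref{eq:small}) shows that the tower adds between $0.025$ and $0.031$~GeV/fm to the friction. This is equivalent to about $0.015$~fm$^{-1}$ in $F$, and is far from saturation.

For the momentum diffusion coefficient of a static quark, $\kappa=2T^2/D_x$, our bound reads $\kappa\le2\sigma T$. Table~\ref{tab:lat} compares it with lattice QCD. The lattice values lie on the bound within their errors, with no parameter adjusted. We record this only as an observation. These temperatures are above the chiral crossover, where a confined description is disputed~\cite{Datta}, and a friction set by a string tension also arises for the plasma~\cite{Andreev}.

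\begin{table}[h]
\caption{\label{tab:lat}The upper bound on $\kappa/T^3$ for $T_H=323$~MeV, and the $(2+1)$-flavour lattice results of Ref.~\cite{Lattice}, obtained at $m_\pi\simeq320$~MeV.}
\begin{center}
\begin{tabular}{lcccc}
\hline
$T$ (MeV)&195&220&251&293\\
\hline
Bound $2\sigma/T^2$&11.5&9.0&6.9&5.1\\
Lattice&11.0(2.5)&8.4(2.4)&6.9(2.2)&5.8(2.0)\\
\hline
\end{tabular}
\end{center}
\end{table}

Our results are exact for the model of Sec.~\ref{sec:fp}; they are not theorems of QCD. The string is a rough description of the lowest states, so the chiral calculations are still needed at low temperature, where they supply $\eta$. We have not determined $\nu_0$, and hence we do not predict where saturation sets in or where the minimum lies. Finally, once $G\gtrsim\sigma$ the waves are absorbed over a distance comparable to the thickness of a real flux tube. The last stage of the approach to $T_H$, which may contain the minimum, is then an extrapolation of the model.

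To conclude, Eq.~(\ref{eq:main}) gives the charm diffusion coefficient for an arbitrary spectrum of overlapping string resonances, and Eq.~(\ref{eq:ric}) sums the full tower of mesons and baryons at finite $T$ and $\mu_B$. The friction starts from the value given by ground-state kinetic theory, rises as the gas becomes hotter and denser, and saturates at the string tension.

\end{document}
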